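\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}

\begin{document}
\title[Supercritical wave equations on the ball]
{Supercritical wave equations on the ball with random data:
a short proof of global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Burq and Tzvetkov on the
subquartic wave equation on the three dimensional ball with random radial
data. It includes uniqueness, nonlinear smoothing and the logarithmic bound on
Sobolev norms. It uses no Strichartz estimate, no local existence theory and no
infinite dimensional Gibbs measure.
\end{abstract}
\maketitle

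\section{Introduction}
In \cite{BT}, Burq and Tzvetkov constructed global solutions, for random data
of supercritical regularity, of the defocusing wave equation on the unit ball
$\Theta\subset\R^3$,
\begin{equation}\label{nlw}
(\partial_t^2-\Delta)u+|u|^\alpha u=0,\qquad
(u,\partial_tu)|_{t=0}=(f_1,f_2),\qquad u|_{\R\times\partial\Theta}=0 .
\end{equation}
This note gives a short and self-contained proof of their result. All functions
below are real and radial. We set
$$
\lambda_n=n\pi,\qquad e_n(r)=\frac{\sin(\lambda_nr)}{\sqrt{2\pi}\,r},
\qquad n\geq1 .
$$
The Dirichlet eigenfunctions $e_n$ form an orthonormal basis of the radial
functions in $L^2(\Theta)$. As in \cite{BT}, $H^s(\Theta)$ is the space of
series $\sum c_ne_n$ with finite norm $(\sum\lambda_n^{2s}c_n^2)^{1/2}$. The
data are
\begin{equation}\label{data}
f_1^\omega=\sum_{n\geq1}\frac{h_n(\omega)}{\lambda_n}e_n,\qquad
f_2^\omega=\sum_{n\geq1}l_n(\omega)e_n,
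\end{equation}
where $h_1,l_1,h_2,l_2,\dots$ are independent standard real Gaussian variables.

\begin{theorem}[Burq--Tzvetkov]\label{thm}
Let $0<\alpha<3$ and $\max(4,2\alpha)<p<6$. For almost every $\omega$ and every
$s<1/2$, the problem \eqref{nlw}--\eqref{data} has exactly one solution
$$
u^\omega\in C(\R,H^s(\Theta))\cap L^p_{loc}(\R;L^p(\Theta)).
$$
Its nonlinear part
$$
v^\omega(t)=u^\omega(t)-\cos(t\sqrt{-\Delta})f_1^\omega
-\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}f_2^\omega
$$
belongs to $C(\R,H^\sigma(\Theta))$ for some $\sigma>1/2$, and
$$
\|u^\omega(t)\|_{H^s(\Theta)}\leq C(\omega,s)\big(\log(2+|t|)\big)^{1/2},
\qquad t\in\R .
$$
\end{theorem}

\begin{remark}
Our proof gives every $\sigma<1$, and the exceptional set does not depend on
$p$. With a different uniqueness class, it also covers $3\leq\alpha<4$ (see
Remark~\ref{four}).
\end{remark}

The proof in \cite{BT} (see also \cite{Tz}) combines Strichartz estimates and
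$L^p$ bounds for smooth spectral cut-offs into a local theory which is uniform
in the cut-off. It then uses large deviations, the limiting Gibbs measure,
Bourgain's globalization argument \cite{Bo}, and a step by step comparison of
the true and truncated flows. Bourgain and Bulut \cite{BB} later proved that
the truncated solutions converge for all $\alpha<4$, by a bootstrap in
$X^{s,b}$ spaces.

Here, these tools are replaced by two observations. First, the logarithmic
bound can be proved for one Fourier mode at a time. Apart from the invariance
of the finite dimensional Gibbs measure, this uses only that the velocity is
the derivative of the position. The resulting bound also makes a subsequence
of the truncated solutions converge. Second, if $u$ and $\tilde u$ are
solutions in $L^p$ with the same data, then $r(u-\tilde u)$ is locally bounded,
and H\"older's inequality in d'Alembert's formula shows that it vanishes.

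The other ideas are borrowed. Averaging an observable in time along invariant
finite dimensional flows, deducing pointwise bounds, and selecting a random
subsequence by Fatou's lemma is a method from the equilibrium dynamics of
infinite particle systems; see Lanford \cite{La} and Lanford, Lebowitz and Lieb
\cite{LLL}. For PDE, invariant measures give global solutions without a local
theory in \cite{AC,BTT,AFS}, by arguments which do not address uniqueness. Sy
\cite{Sy} derives pathwise bounds from averaged ones, given a control of the
increments over unit times. From \cite{BB} we take the use of invariance to
bound space-time norms of the nonlinear truncated flow. Our smoothing estimate
is an elementary form of \cite[Lemma~2.1]{BB}. The reduction to one dimension
through $ru$ is classical, and Xu \cite{Xu} used it for the present problem
with $\alpha=2$ to build a local theory in H\"older spaces. We use no result
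from any of these papers.

Section~2 introduces the truncated equation, and Section~3 contains the only
probabilistic estimate. Smoothing and uniqueness are deterministic and are
proved in Section~4. In Section~5 we construct the solution and conclude.

\section{The integral equation and its approximating ODE}
From now on we only assume $0<\alpha<4$. We write $F(x)=|x|^\alpha x$ and
$\langle f,g\rangle=4\pi\int_0^1fg\,r^2dr$. As in \cite{BT}, the equation is
understood through Duhamel's formula, which we read on each mode. Thus a
\emph{solution} is a function $u(t)=\sum u_n(t)e_n$, continuous from $\R$ to
some $H^s(\Theta)$, such that $F(u)\in L^1_{loc}(\R;L^1(\Theta))$ and, for all
$n$ and $t$,
\begin{equation}\label{duhamel}
u_n(t)=\frac{h_n\cos(\lambda_nt)+l_n\sin(\lambda_nt)}{\lambda_n}
-\int_0^t\frac{\sin(\lambda_n(t-\tau))}{\lambda_n}
\langle F(u(\tau)),e_n\rangle\,d\tau .
\end{equation}
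The integral makes sense because $e_n$ is bounded.

For $N\geq1$ and $(a,b)\in\R^N\times\R^N$, let
$u[a]=\sum_{n\leq N}a_ne_n/\lambda_n$ and
$$
V(a)=\frac1{\alpha+2}\|u[a]\|_{L^{\alpha+2}(\Theta)}^{\alpha+2},\qquad
H(a,b)=\frac{|a|^2+|b|^2}2+V(a).
$$
We consider the system, for $1\leq n\leq N$,
\begin{equation}\label{ode}
\dot a_n=\lambda_n\frac{\partial H}{\partial b_n}=\lambda_nb_n,\qquad
\dot b_n=-\lambda_n\frac{\partial H}{\partial a_n}
=-\lambda_na_n-\langle F(u[a]),e_n\rangle .
\end{equation}
The vector field is $C^1$, and $H\geq(|a|^2+|b|^2)/2$ is conserved. Hence all
trajectories are global and bounded. Let $y^N(t)=(a^N(t),b^N(t))$ be the
trajectory starting from $(h_n,l_n)_{n\leq N}$, and set
$$
u^N(t)=u[a^N(t)],\qquad V_N=V(a^N(0)).
$$
Then $u^N$ satisfies \eqref{duhamel} for $n\leq N$. We use the invariance of
the Gibbs measure in the following form.

\begin{lemma}\label{liouville}
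For every Borel function $Q\geq0$ on $\R^{2N}$ and every $t\in\R$,
$$
\E\big[e^{-V_N}Q(y^N(t))\big]\leq\E\big[Q(y^N(0))\big].
$$
\end{lemma}
\begin{proof}
The vector field in \eqref{ode} is divergence free, so its flow $\Phi_t$
preserves Lebesgue measure as well as $H$. The left hand side therefore equals
$$
(2\pi)^{-N}\int_{\R^{2N}}(Q\circ\Phi_t)\,e^{-H}
=(2\pi)^{-N}\int_{\R^{2N}}Q\,e^{-H}
=\E\big[e^{-V_N}Q(y^N(0))\big],
$$
and $V_N\geq0$.
\end{proof}

\section{A Gaussian estimate}
Near the origin, $f_1^\omega(r)$ is typically of size $r^{-1/2}$. We therefore
measure radial functions by
$$
W(f)=\int_0^1e^{rf(r)^2}dr\in[1,\infty].
$$
For every $\beta<1$ and $k>0$,
\begin{equation}\label{weight}
\int_0^1r^{-\beta}\,|\sqrt r f(r)|^k\,dr\leq C_{\beta,k}W(f).
\end{equation}
Indeed, take $m>1$ with $m\beta<1$, and let $m'$ be its conjugate exponent. By
H\"older's inequality and $|x|^{km'}\leq Ce^{x^2}$, the integral is at most
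$CW(f)^{1/m'}\leq CW(f)$. The choice $k=q$, $\beta=q/2-2$ gives
\begin{equation}\label{Lq}
\|f\|_{L^q(\Theta)}^q\leq C_qW(f),\qquad 1\leq q<6 .
\end{equation}
All our bounds on $u^N$ will come from the random variable
$$
M_N=\int_\R\frac{Q(y^N(t))}{1+t^2}\,dt,\qquad\text{where}\quad
Q(a,b)=W(u[a])+\sum_{n\leq N}\frac{e^{(a_n^2+b_n^2)/3}}{n^2}.
$$

\begin{proposition}\label{fatou}
Almost surely, $\liminf_{N\to\infty}M_N<\infty$.
\end{proposition}
\begin{proof}
Bessel's inequality for the function $\mathbf 1_{(0,r)}$ and the orthonormal
system $\sqrt2\cos(\lambda_nx)$ of $L^2(0,1)$ reads
$\sum_n\lambda_n^{-2}\sin^2(\lambda_nr)\leq r/2$. So the centered Gaussian
variable $\sqrt r\,u^N(0,r)$ has variance at most $1/(4\pi)$. If $X$ is a
centered Gaussian variable of variance $\kappa<1/2$, then
$\E[e^{X^2}]=(1-2\kappa)^{-1/2}$. Hence
$$
\E\big[Q(y^N(0))\big]\leq2+3\sum_{n\geq1}n^{-2}\leq7 .
$$
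By Lemma~\ref{liouville} and Fubini's theorem, $\E[e^{-V_N}M_N]\leq7\pi$. By
\eqref{Lq} with $q=\alpha+2$, we also have $\E[V_N]\leq C$. Thus
$$
X_N=V_N+e^{-V_N}M_N
$$
has expectation bounded uniformly in $N$, and Fatou's lemma gives
$\liminf X_N<\infty$ almost surely. It remains to note that
$M_N\leq X_Ne^{X_N}$.
\end{proof}

\section{Deterministic smoothing and uniqueness}
In this section $\omega$ is fixed. The solution that we construct will satisfy
\begin{equation}\label{class}
\int_{-T}^TW(u(t))\,dt<\infty\qquad\text{for every }T>0 .
\end{equation}

\begin{proposition}\label{smoothing}
Let $u$ be a solution satisfying \eqref{class}. Then its nonlinear part $v$
belongs to $C(\R,H^\sigma(\Theta))$ for $0\leq\sigma<\min(1,\frac{5-\alpha}2)$.
\end{proposition}
\begin{proof}
Let $|t|\leq T$. By \eqref{duhamel}, the coefficients of $v$ are
$$
v_n(t)=-\frac{4\pi}{\lambda_n}\int_0^1c_n(t,r)e_n(r)\,r^2dr,\qquad
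c_n(t,r)=\int_0^t\sin(\lambda_n(t-\tau))F(u(\tau,r))\,d\tau .
$$
The functions $\tau\mapsto\sin(\lambda_n(t-\tau))$ are orthonormal on every
interval of length $2$. Covering $[-T,T]$ by such intervals and using Bessel's
inequality, we get
$$
\Big(\sum_nc_n(t,r)^2\Big)^{1/2}\leq C_T\|F(u(\cdot,r))\|_{L^2(-T,T)} .
$$
Since $|\sin x|\leq|x|^{1-\sigma}$, we have
$\lambda_n^{\sigma-1}|e_n(r)|\leq r^{-\sigma}$. Put
$\beta=\sigma+\frac{\alpha-3}2$, so that $\beta<1$. Minkowski's inequality
gives
\begin{align*}
\|v(t)\|_{H^\sigma(\Theta)}
&\leq C_T\int_0^1r^{2-\sigma}\|F(u(\cdot,r))\|_{L^2(-T,T)}\,dr\\
&=C_T\int_0^1r^{-\beta}
\Big(\int_{-T}^T|\sqrt r\,u(\tau,r)|^{2\alpha+2}d\tau\Big)^{1/2}dr
\leq C_T'\Big(\int_{-T}^TW(u(\tau))\,d\tau\Big)^{1/2}.
\end{align*}
The last step is the Cauchy--Schwarz inequality for the finite measure
$r^{-\beta}dr$, followed by \eqref{weight}. The same bound with a slightly
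larger $\sigma$ shows that $\sum v_n(t)e_n$ converges in $H^\sigma(\Theta)$
uniformly on $[-T,T]$. Each $v_n$ is continuous, hence so is $v$.
\end{proof}

\begin{proposition}\label{unique}
If $p>\max(4,2\alpha)$, there is at most one solution in
$L^p_{loc}(\R;L^p(\Theta))$.
\end{proposition}
\begin{proof}
Let $u$ and $\tilde u$ be two such solutions, and suppose that they agree on
$[0,t_0]$ for some $t_0\geq0$. By continuity and time reversal, it suffices to
show that they agree on $I=[t_0,t_0+\delta]$ for some $\delta\in(0,1)$. Set
$w=|u|+|\tilde u|$ and $g=F(\tilde u)-F(u)$, so that
\begin{equation}\label{g}
|g|\leq w^{\alpha+1},\qquad |g|\leq(\alpha+1)\,w^\alpha|u-\tilde u| .
\end{equation}

For $c\in\R$, let $\Gamma_c=\{(\tau,\rho)\in I\times(0,1):|\tau-c|<\rho\}$. We
claim that
\begin{equation}\label{cone}
\iint_{\Gamma_c}\rho^jw^{\alpha+j}\,d\rho\,d\tau
\leq C\|w\|_{L^p(I\times\Theta)}^{\alpha+j},\qquad j=0,1,
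\end{equation}
with $C$ depending only on $\alpha$ and $p$. Define $m$ by
$\frac1m=1-\frac{\alpha+j}p$. By H\"older's inequality for the measure
$\rho^2d\rho\,d\tau$, it is enough to bound
$$
\iint_{\Gamma_c}\rho^{(j-2)m}\rho^2\,d\rho\,d\tau
\leq2\int_0^1\rho^{3-(2-j)m}\,d\rho .
$$
Since $\frac\alpha p<\frac12$ and $\frac1p<\frac14$, we have
$\frac1m>\frac{2-j}4$. The last integral is therefore finite, which proves
\eqref{cone}.

We now derive d'Alembert's formula for $r(u-\tilde u)$. For
$\theta,\rho\in(0,1)$, the interval
$J(\theta,\rho)=\big(|\theta-\rho|,\,\min(\theta+\rho,2-\theta-\rho)\big)$ is
contained in $(0,1)$, and
\begin{equation}\label{kernel}
\begin{split}
\frac12\int_{J(\theta,\rho)}\sin(\lambda_nr)\,dr
&=\frac{\cos(\lambda_n(\theta-\rho))-\cos(\lambda_n(\theta+\rho))}{2\lambda_n}\\
&=\frac{\sin(\lambda_n\theta)\sin(\lambda_n\rho)}{\lambda_n}.
\end{split}
\end{equation}
For $(t,r)\in I\times(0,1)$, put
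$$
D(t,r)=\frac12\int_{t_0}^t\int_0^1
\mathbf 1_{J(t-\tau,\rho)}(r)\,\rho\,g(\tau,\rho)\,d\rho\,d\tau .
$$
The integrand vanishes outside $\Gamma_{t-r}$. By the first bound in \eqref{g}
and by \eqref{cone} with $j=1$, the integral of its absolute value is bounded
uniformly in $(t,r)$. In particular $S=\sup|D|$ is finite, and
$D(t,\cdot)/r\in L^2(\Theta)$. Fubini's theorem, \eqref{kernel} and
\eqref{duhamel} give
$$
\Big\langle\frac{D(t,\cdot)}r,e_n\Big\rangle
=\int_{t_0}^t\frac{\sin(\lambda_n(t-\tau))}{\lambda_n}
\langle g(\tau),e_n\rangle\,d\tau=u_n(t)-\tilde u_n(t).
$$
Hence $D=r(u-\tilde u)$ almost everywhere in $I\times(0,1)$.

The second bound in \eqref{g} now gives $\rho|g|\leq(\alpha+1)w^\alpha S$
almost everywhere. Inserting this in the definition of $D$ and using
\eqref{cone} with $j=0$, we obtain
$$
S\leq C\|w\|_{L^p(I\times\Theta)}^\alpha\,S .
$$
For $\delta$ small enough, this forces $S=0$.
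\end{proof}

\section{Global existence on a set of full probability}

\begin{proposition}\label{existence}
Let $\omega$ be such that $\liminf M_N<\infty$. Then there is a solution $u$
which satisfies \eqref{class} and belongs to $C(\R,H^s(\Theta))$ for every
$s<1/2$. Moreover, for some $K=K(\omega)\geq1$,
\begin{equation}\label{modes}
\lambda_n^2u_n(t)^2\leq4\log\big(Kn^3(1+t^2)\big),\qquad n\geq1,\ t\in\R .
\end{equation}
\end{proposition}
\begin{proof}
We restrict $N$ to a subsequence along which $M_N\leq M<\infty$. Fix $n\leq N$
and write $a=a_n^N(t)$, $b=b_n^N(t)$. Then
\begin{equation}\label{onemode}
\dot a=\lambda_nb,\qquad
\int_\R\frac{e^{(a^2+b^2)/3}}{1+t^2}\,dt\leq Mn^2 .
\end{equation}
The function $\varphi(t)=e^{a^2/4}/(1+t^2)$ tends to $0$ at infinity, because
the trajectory is bounded. Its derivative satisfies
$$
|\dot\varphi|=\Big|\frac{\lambda_nab}2-\frac{2t}{1+t^2}\Big|\,\varphi
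\leq\lambda_n(1+|ab|)\,\varphi
\leq Cn\,\frac{e^{(a^2+b^2)/3}}{1+t^2}.
$$
Therefore $\sup\varphi\leq\int_\R|\dot\varphi|\leq CMn^3$. With
$K=\max(1,CM)$, this means that
\begin{equation}\label{modesN}
a_n^N(t)^2\leq4\log\big(Kn^3(1+t^2)\big),\qquad n\leq N,\ t\in\R .
\end{equation}

By \eqref{onemode}, for fixed $n$ and $T$ the derivatives $\dot a_n^N$ are
bounded in $L^2(-T,T)$ uniformly in $N$. The Arzel\`a--Ascoli theorem and a
diagonal extraction give a subsequence along which each $a_n^N/\lambda_n$
converges locally uniformly to a continuous function $u_n$. The limits satisfy
\eqref{modes}. For $s<1/2$ we have
$$
\sum_{n\geq1}\lambda_n^{2s-2}\log\big(Kn^3(1+T^2)\big)<\infty .
$$
Hence, by \eqref{modesN} and dominated convergence, $u^N$ tends to
$u=\sum u_ne_n$ in $C([-T,T],H^s(\Theta))$ for all $T$ and all $s<1/2$.

Taking $s=0$ and extracting once more, we may assume that $u^N\to u$ almost
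everywhere in $\R\times\Theta$. Since
$\int_{-T}^TW(u^N(t))\,dt\leq(1+T^2)M$, Fatou's lemma gives \eqref{class}. By
the same bound and \eqref{Lq}, the sequence $F(u^N)$ is bounded in
$L^{\frac{\alpha+2}{\alpha+1}}((-T,T)\times\Theta)$. It is thus uniformly
integrable, and it converges to $F(u)$ in $L^1((-T,T)\times\Theta)$. We can now
let $N\to\infty$ in the identity \eqref{duhamel} for $u^N$, and we find that
$u$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Proposition~\ref{fatou}, Proposition~\ref{existence} applies for almost
every $\omega$. Let $u^\omega$ be the solution that it provides. Since $p<6$,
\eqref{Lq} and \eqref{class} show that
$u^\omega\in L^p_{loc}(\R;L^p(\Theta))$. It is the only solution in this space
by Proposition~\ref{unique}. Since $\alpha<3$, Proposition~\ref{smoothing}
gives $v^\omega\in C(\R,H^\sigma(\Theta))$ for every $\sigma<1$. Finally, for
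$s<1/2$, \eqref{modes} yields
\[
\|u^\omega(t)\|_{H^s(\Theta)}^2
\leq4\sum_{n\geq1}\lambda_n^{2s-2}\big(\log(Kn^3)+\log(1+t^2)\big)
\leq C(\omega,s)\log(2+|t|).\qedhere
\]
\end{proof}

The remaining remarks are not needed for Theorem~\ref{thm}.

\begin{remark}
The velocity obeys the corresponding bounds. With cosines in place of sines in
$c_n$, the proof of Proposition~\ref{smoothing} gives
$\partial_tv\in C(\R,H^{\sigma-1}(\Theta))$. Next, $|e_n|\leq\lambda_n$ and the
proof of \eqref{weight} with $m'\geq5$ show that
$|\dot b|\leq Cn(|a|+W(u^N)^{1/5})$, in the notation of \eqref{onemode}. By
Young's inequality, $|b|e^{b^2/4}W^{1/5}\leq Ce^{b^2/3}+W$. The argument for
\eqref{modesN} therefore applies to $e^{b^2/4}/(1+t^2)$, with a larger $K$.
Differentiating \eqref{duhamel}, we see that $b_n^N\to\dot u_n$ pointwise.
Hence
$\|\partial_tu^\omega(t)\|_{H^{s-1}(\Theta)}^2\leq C(\omega,s)\log(2+|t|)$.
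\end{remark}

\begin{remark}\label{four}
For every $0<\alpha<4$, uniqueness holds in the class \eqref{class}. Indeed, if
$u$ and $\tilde u$ are in this class, then $\sqrt\rho\,w\in L^k(I\times(0,1))$
for all finite $k$, by \eqref{weight}. For $j=0,1$ we have
$\rho^jw^{\alpha+j}\leq\rho^{-\alpha/2}(\sqrt\rho\,w)^{\alpha+j}$. If
$1<m<4/\alpha$, H\"older's inequality bounds the left hand side of \eqref{cone}
by
$$
\Big(2\int_0^1\rho^{1-m\alpha/2}d\rho\Big)^{1/m}
\|\sqrt\rho\,w\|_{L^{(\alpha+j)m'}(I\times(0,1))}^{\alpha+j}.
$$
This is finite and tends to $0$ with $\delta$, which is all that the proof of
Proposition~\ref{unique} requires. Propositions~\ref{fatou}, \ref{smoothing}
and \ref{existence} were proved for $\alpha<4$, and $\frac{5-\alpha}2>\frac12$
in this range. Thus Theorem~\ref{thm} holds for all $0<\alpha<4$ with the
condition \eqref{class} in place of $u\in L^p_{loc}(\R;L^p(\Theta))$.
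\end{remark}

\begin{remark}
We have not discussed the almost sure convergence of the whole sequence $u^N$,
which is proved in \cite{BB}, or the invariance of the limiting Gibbs measure.
For the latter in the cubic case, see \cite{dS,Xu}.
\end{remark}

\end{document}
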